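\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amscd}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\Mq}{\mathbf M}
\newcommand{\Cm}[1]{\mathbf C_{#1}}
\newcommand{\SOC}{\mathcal{SOC}}
\newcommand{\sq}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\gdim}{\operatorname{\underline{dim}}}
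\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Multiplicity free rigid components]
{A short proof of the Lapid--M\'inguez theorem\\
on multiplicity free rigid components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an irreducible component of a nilpotent variety of type $A$ whose
multisegment has no repeated segment, and let $\bpi(C)$ be the corresponding
representation of a general linear group over a non-archimedean local field.
Lapid and M\'inguez proved that rigidity of $C$ is equivalent to
irreducibility of $\bpi(C)\times\bpi(C)$, and that under these conditions
generic extensions compute the socle of the product of $\bpi(C)$ with any
irreducible representation. We give a simpler proof. Rigidity was
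previously deduced from a formula for the pole orders of intertwining
operators and the socle formula for ladders. We deduce it from one exact
sequence of Jacquet modules, applied to a first-order deformation of
$\bpi(C)\times\bpi(C)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $Q$ be the quiver whose vertices are the integers and whose arrows are
$i\to i+1$, and let $\Pi$ be its preprojective algebra. The $\Pi$-modules of
graded dimension $\bd$ are the points of Lusztig's nilpotent variety
$\Lambda(\bd)$ \cite{Lus91}. Write $\Comp$ for the set of irreducible
components of all these varieties. Aizenbud and Lapid \cite{AL25} showed that
the extensions of a generic module in $C_1$ by a generic module in $C_2$ are
dense in a component, which is denoted by $C_1*C_2$.

Let $F$ be a non-archimedean local field and $\varrho$ an irreducible
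supercuspidal representation of some $\GL_\ell(F)$. Multisegments index both
$\Comp$ and the irreducible representations of the groups $\GL_n(F)$ with
cuspidal support in $\{\varrho\lvert\det\rvert^i:i\in\Z\}$ \cite{Zel80}. Let
$C\mapsto\bpi(C)$ be the resulting bijection, and let $\times$ denote
normalized parabolic induction. One calls $C$ \emph{rigid} if it has an open
orbit, and $\pi$ \emph{$\sq$-irreducible} if $\pi\times\pi$ is irreducible.
Conjectures of Geiss--Schr\"oer \cite{GS05} and Lapid--M\'inguez \cite{LM25}
predict that these two notions correspond under $\bpi$, and that the relation
\[
 \SOC(C_1,C_2):\qquad \bpi(C_1*C_2)=\soc\bigl(\bpi(C_1)\times\bpi(C_2)\bigr)
\]
holds as soon as one of the two components is rigid.

For regular multisegments (those with distinct left endpoints and distinct
right endpoints) this was established in \cite{LM18,LM25}. Lapid and M\'inguez
then treated all \emph{multiplicity free} components, that is, those in whose
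multisegment no segment occurs twice. The purpose of this note is to give a
simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{LM26}}]\label{thm:main}
For a multiplicity free $C\in\Comp$, the representation $\bpi(C)$ is
$\sq$-irreducible if and only if $C$ is rigid. If these conditions are
satisfied, then both $\SOC(C,D)$ and $\SOC(D,C)$ are true for all $D\in\Comp$.
\end{theorem}

Droschl \cite{Dro26} has since obtained $\sq$-irreducibility and the socle
formula for every rigid component, by means of perverse sheaves, hyperbolic
restriction and vanishing cycles. His theorem does not include the converse
implication, from $\sq$-irreducibility to rigidity, and we do not use it.

We now compare our argument with that of \cite{LM26}. Both proceed by removing
a minimal segment $\Delta$ from the multisegment $\m$ of $C$. Put $\pi=Z(\m)$
and $\tau=Z(\m-\Delta)$. The difficulty in the converse implication is to show
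that
\begin{equation}\label{eq:key}
 \pi\times\pi\text{ is irreducible}\quad\Longrightarrow\quad
 \pi\times\tau\text{ is irreducible}.
\end{equation}
In \cite[\S4]{LM26} this is done by working with a defect built from pole
orders of intertwining operators, proving that it decreases on subquotients,
and constructing two auxiliary ladders in order to reach a pair of defect one.
That argument requires the socle formula for ladders from \cite{LM25}. It also
requires the computation of pole orders in \cite{Dro25}, which builds in turn
on the regular case.

We prove \eqref{eq:key} directly, with none of these ingredients. The
$\Delta$-part of the Jacquet module of $\pi\times\pi$ is an extension of
$\pi\times\tau$ by $\tau\times\pi$, so the composite map from the sub to the
quotient is zero. Twist one factor by $\lvert\det\rvert^\eps$, where $\eps^2=0$.
If $\pi\times\pi$ is irreducible, it does not matter which factor is twisted,
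and this yields a deformation of the zero map. The action of one central
element shows that its derivative is an isomorphism
$\tau\times\pi\to\pi\times\tau$, and \eqref{eq:key} follows. Expanding the
intertwiner of a real module around the identity is a familiar device for
quiver Hecke algebras; see \cite{KP18} and \cite[Proposition 6.13]{KKOP23}.

For the forward implication we keep the idea of \cite[\S3]{LM26}, which is to
multiply $D$ by the component $A$ of $\m-\Delta$ until it commutes with $A$,
and then to cancel. Our contribution to this half is only its arrangement as
one induction on $\ext^1_\Pi(D,A)$, in which direct powers of $A$ and generators
of $\Ext^1$ as a module play no role. The only instance of $\SOC$ taken as
known anywhere in this note is that of a single segment.

Section~\ref{sec:prelim} lists the published results on which we rely. The
forward implication is Corollary~\ref{cor:forward} in
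Section~\ref{sec:forward}, and the converse is Corollary~\ref{cor:converse} in
Section~\ref{sec:converse}. No result of \cite{LM26} is assumed.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Modules and components}
Modules are finite-dimensional over an algebraically closed field $K$. A
$Q$-module is a $\Z$-graded vector space with an operator $T_+$ of degree $1$.
A $\Pi$-module has in addition an operator $T_-$ of degree $-1$ commuting with
$T_+$. The group $G_{\bd}=\prod_i\GL_{\bd_i}$ acts on $\Lambda(\bd)$ by change
of basis.

Segments are nonempty intervals $[a,b]$ of integers, and multisegments are
finite formal sums of segments. Let $\Mq([a,b])$ be the indecomposable
$Q$-module supported on $[a,b]$, and extend $\Mq$ to multisegments by direct
sums. Then
\begin{equation}\label{eq:hom}
 \Hom_Q\bigl(\Mq([a,b]),\Mq([c,d])\bigr)=
 \begin{cases}K&\text{if }c\le a\le d\le b,\\0&\text{otherwise.}\end{cases}
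\end{equation}
The $\Pi$-module structures on $\Mq(\m)$, that is, the choices of $T_-$, form a
vector space $L_\m$. The component attached to $\m$ is
$\Cm\m=\overline{G_{\bd}\cdot L_\m}$. Thus $L_\m$ meets every nonempty open
$G_{\bd}$-stable subset of $\Cm\m$.

For $\Pi$-modules $x,y$ we abbreviate $h(x,y)=\dim\Hom_\Pi(x,y)$ and
$e(x,y)=\dim\Ext^1_\Pi(x,y)$. By \cite[Lemma 1]{CB00},
\begin{equation}\label{eq:cb}
 e(x,y)=h(x,y)+h(y,x)-(\gdim x,\gdim y),
\end{equation}
where $(\bd,\be)=\sum_i(2\bd_i\be_i-\bd_i\be_{i+1}-\bd_{i+1}\be_i)$. In
particular $e$ is symmetric. Its minimum on a product $X\times Y$ of two
components is attained on an open set and is denoted by $\ext^1_\Pi(X,Y)$. We
write $X\perp Y$ if this minimum is zero.

A module $x$ with $e(x,x)=0$ is called rigid. A component is rigid precisely
when it contains a rigid module, and its rigid modules then form its open orbit
\cite[\S4]{AL25}. Hence, if $x\in X$ is rigid, the $y\in Y$ with
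$e(x,y)=\ext^1_\Pi(X,Y)$ form a nonempty open subset of $Y$ which is stable under
change of basis.

\subsection{Generic extensions}
The component $X*Y$ is the closure of the set of all $z$ that fit in an exact
sequence $0\to y\to z\to x\to0$ with $x\in X$, $y\in Y$ and
$e(x,y)=\ext^1_\Pi(X,Y)$ \cite[Theorem 3.1]{AL25}. We need three of its
properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G:comm} If $X\perp Y$, then $X*Y=Y*X$. The converse is true if $X$
or $Y$ is rigid \cite[Corollary 3.3 and Proposition 6.1]{AL25}.
\item\label{G:assoc} If $X_1\perp X_2$ or $X_2\perp X_3$, then
$(X_1*X_2)*X_3=X_1*(X_2*X_3)$ \cite[Corollary 7.4]{AL25}.
\item\label{G:cancel} If $Y$ is rigid, then $X\mapsto X*Y$ is injective
\cite[Proposition 5.1]{AL25}.
\end{enumerate}

\subsection{Representations}
Put $G_n=\GL_n(F)$ and $\nu=\lvert\det\rvert$. Representations are smooth,
complex and of finite length. The product $\times$ is associative and exact in
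each variable, and $\sigma_1\times\sigma_2$ has the same length as
$\sigma_2\times\sigma_1$. We identify $\varrho\nu^i$ with $i$, so that cuspidal
supports are multisets of integers.

Recall from \cite[\S3.1 and Theorem 6.1]{Zel80} that
$Z([a,b])=\soc(\varrho\nu^a\times\dots\times\varrho\nu^b)$ and
\begin{equation}\label{eq:zel}
 \bpi(\Cm\m)=Z(\m)=\soc\bigl(Z(\Delta_1)\times\dots\times Z(\Delta_r)\bigr)
\end{equation}
are irreducible. Here $\m=\Delta_1+\dots+\Delta_r$ is written in any order in
which no segment precedes a later one, where $[c,d]$ precedes $[a,b]$ if
$c<a\le d+1\le b$.

The first four statements below come from the theory of
Kang--Kashiwara--Kim--Oh \cite{KKKO15}, as adapted and supplemented in
\cite[\S2]{LM18} and \cite{LM25}.

\begin{theorem}[{\cite[Theorem 4.1.B, Lemma 5.5 and Corollary 5.10]{LM25}}]
Let $\sigma_1,\sigma_2$ be irreducible representations, at least one of which is
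$\sq$-irreducible.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R:si} The socle of $\sigma_1\times\sigma_2$ is irreducible.
\item\label{R:irr} The following are equivalent: $\sigma_1\times\sigma_2$ is
irreducible; $\sigma_1\times\sigma_2\simeq\sigma_2\times\sigma_1$;
$\soc(\sigma_1\times\sigma_2)\simeq\soc(\sigma_2\times\sigma_1)$.
\item\label{R:prod} If both factors are $\sq$-irreducible and
$\sigma_1\times\sigma_2$ is irreducible, then it is $\sq$-irreducible.
\item\label{R:comp} Suppose that $\sigma_2$ is $\sq$-irreducible and put
$\omega=\soc(\sigma_1\times\sigma_2)$. If $\omega\times\sigma_1$ is irreducible,
then $\omega$ and $\sigma_1$ are $\sq$-irreducible.
\item\label{R:seg} For a segment $\Delta$, the representation $Z(\Delta)$ is
$\sq$-irreducible, and $\SOC(D,\Cm\Delta)$ holds for all $D\in\Comp$.
\end{enumerate}
\end{theorem}

As in \cite{LM26}, call $A\in\Comp$ \emph{acceptable} if $\bpi(A)$ is
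$\sq$-irreducible and $\SOC(A,D)$ and $\SOC(D,A)$ hold for all $D$. If $A$ is
rigid and acceptable, then \ref{G:comm} and \ref{R:irr} give
\begin{equation}\label{eq:criterion}
 D\perp A\iff D*A=A*D\iff\bpi(D)\times\bpi(A)\text{ is irreducible}.
\end{equation}

\subsection{Duality}
The reflection $[a,b]^\vee=[-b,-a]$ defines an involution
$\Cm\m^\vee=\Cm{\m^\vee}$ of $\Comp$. It preserves rigidity and satisfies
$(X*Y)^\vee=Y^\vee*X^\vee$ \cite[\S2.2]{LM25}. The contragredient of $\bpi(C)$ is
$\bpi(C^\vee)$, formed with $\varrho^\vee$ in place of $\varrho$. For irreducible
$\omega,\sigma_1,\sigma_2$, one has $\omega\hookrightarrow\sigma_1\times\sigma_2$
if and only if $\omega^\vee\hookrightarrow\sigma_2^\vee\times\sigma_1^\vee$
\cite[(3.4)]{LM25}. Hence, when $\bpi(C)$ is $\sq$-irreducible,
\begin{equation}\label{eq:dual}
 \SOC(C,D)\text{ for }\varrho\iff\SOC(D^\vee,C^\vee)\text{ for }\varrho^\vee.
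\end{equation}

\section{The socle formulas}\label{sec:forward}

\subsection{Minimal segments}

\begin{definition}
A segment $\Delta=[a,b]$ of $\m$ is \emph{minimal} if there is no segment
$[c,d]$ of $\m-\Delta$ with $c\le a$ and $d\le b$.
\end{definition}

Minimal segments are left-extremal in the sense of \cite{LM26}. Every nonzero
multiplicity free multisegment has one: take $a+b$ as small as possible.
From now on $\Delta=[a,b]$ denotes a minimal segment of $\m$, and we write
\begin{gather*}
 \n=\m-\Delta,\qquad C=\Cm\m,\qquad A=\Cm\n,\qquad B=\Cm\Delta,\\
 \pi=Z(\m),\qquad\tau=Z(\n),\qquad\delta=Z(\Delta).
\end{gather*}
We may put $\Delta$ last in \eqref{eq:zel}. This gives the first of the
following equalities, and the second then follows from \ref{R:seg}:
\begin{equation}\label{eq:factor}
 \pi=\soc(\tau\times\delta),\qquad C=A*B.
\end{equation}

The next lemma is contained in \cite[Corollary 8.2 and Lemma 9.5]{AL25}. We
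include a proof, as one identity yields both implications.

\begin{lemma}\label{lem:delete}
The component $C$ is rigid if and only if $A$ is rigid and $A\perp C$.
\end{lemma}

\begin{proof}
Let $z\in L_\m$. The restriction of $T_-$ to the summand $y=\Mq(\Delta)$ can be
viewed as a $Q$-map $\Mq([a-1,b-1])\to\Mq(\m)$, so it vanishes by \eqref{eq:hom}
and minimality. We obtain an exact sequence of $\Pi$-modules
\[
 0\to y\to z\to x\to0,\qquad x\in L_\n.
\]
The map $L_\m\to L_\n$, $z\mapsto x$, is linear, and it is onto since
$x\oplus y\mapsto x$. Again by \eqref{eq:hom}, $\Hom_\Pi(y,x)=0$, and
$\Hom_\Pi(y,z)$ is spanned by the inclusion. Applying $\Hom_\Pi(-,x)$ and
$\Hom_\Pi(-,z)$ we find
\[
 h(z,x)=h(x,x),\qquad e(x,x)\le e(z,x),\qquad h(z,z)=h(x,z)+1.
\]
Since $(\gdim y,\gdim y)=2$, the two equalities and \eqref{eq:cb} give
\[
 e(z,z)=2e(z,x)-e(x,x).
\]
Together with the inequality, this shows that $z$ is rigid if and only if
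$e(z,x)=0$, and that $x$ is then rigid too.

If $C$ is rigid we may take $z$ rigid, so $A$ is rigid and $A\perp C$.
Conversely, let $x_0\in A$ be rigid and suppose that $A\perp C$. Each of the
conditions $x\simeq x_0$ and $e(z,x_0)=0$ defines a nonempty open subset of the
vector space $L_\m$. Any $z$ in their intersection is rigid.
\end{proof}

\subsection{Propagation}
The following is the case of \cite[Proposition 3.5]{LM26} that we need.

\begin{proposition}\label{prop:step}
Suppose that $A$ is rigid and acceptable and that $A\perp C$. Then $\pi$ is
$\sq$-irreducible and $\SOC(D,C)$ holds for all $D\in\Comp$.
\end{proposition}

\begin{proof}
By \eqref{eq:criterion}, $\pi\times\tau$ is irreducible. So $\pi$ is
$\sq$-irreducible by \eqref{eq:factor} and \ref{R:comp}, and
$\pi\times\tau\simeq\tau\times\pi$ is $\sq$-irreducible by \ref{R:irr} and
\ref{R:prod}. We prove $\SOC(D,C)$ by induction on $\ext^1_\Pi(D,A)$. Put
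$\sigma=\bpi(D)$.

If $D\perp A$, then $\sigma\times\tau=\bpi(D*A)$ by \eqref{eq:criterion}. Thus
$\sigma\times\pi$ embeds in $\bpi(D*A)\times\delta$. By \ref{R:seg} and
\ref{G:assoc}, the socle of the latter is $\bpi((D*A)*B)=\bpi(D*C)$, as required.

Otherwise, choose a rigid $x\in A$, a module $w\in D$ with
$e(w,x)=\ext^1_\Pi(D,A)>0$, and a non-split extension $0\to x\to w'\to w\to0$.
Then $w'\in D*A$, and the first map in the exact sequence
\[
 \End_\Pi(x)\to\Ext^1_\Pi(w,x)\to\Ext^1_\Pi(w',x)\to\Ext^1_\Pi(x,x)=0
\]
is nonzero. Hence $\ext^1_\Pi(D*A,A)<\ext^1_\Pi(D,A)$, and $\SOC(D*A,C)$ holds by
induction. Using \ref{R:si}, write $\soc(\sigma\times\pi)=\bpi(X)$. As $A$ is
acceptable, we have embeddings
\begin{gather*}
 \bpi(X*A)\hookrightarrow\bpi(X)\times\tau
   \hookrightarrow\sigma\times\pi\times\tau,\\
 \bpi((D*A)*C)\hookrightarrow\bpi(D*A)\times\pi
   \hookrightarrow\sigma\times\tau\times\pi.
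\end{gather*}
The two triple products are isomorphic, and their socle is irreducible by
\ref{R:si}. Therefore $X*A=(D*A)*C$. Since $A\perp C$, \ref{G:comm} and
\ref{G:assoc} turn this into
\[
 X*A=D*(A*C)=D*(C*A)=(D*C)*A,
\]
and $X=D*C$ by \ref{G:cancel}.
\end{proof}

\begin{corollary}\label{cor:forward}
Every rigid multiplicity free component is acceptable.
\end{corollary}

\begin{proof}
Let $C=\Cm\m$ be such a component. We use induction on the number of segments
of $\m$, for all $\varrho$ at once. The case $\m=0$ is trivial. Otherwise choose
a minimal segment. By Lemma~\ref{lem:delete}, $A$ is rigid and $A\perp C$, and
$A$ is acceptable by induction. Proposition~\ref{prop:step} shows that $\bpi(C)$
is $\sq$-irreducible and that $\SOC(D,C)$ holds for all $D$. The same reasoning
applies to $\m^\vee$ and $\varrho^\vee$, and gives $\SOC(C,D)$ by \eqref{eq:dual}.
\end{proof}

\section{The converse}\label{sec:converse}

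We keep the notation of Section~\ref{sec:forward}. In particular $\Delta=[a,b]$
is minimal in $\m$. Our goal is a direct proof of the following statement; cf.\
\cite[Theorem 4.3]{LM26}.

\begin{theorem}\label{thm:commute}
If $\pi$ is $\sq$-irreducible, then $\pi\times\tau$ is irreducible.
\end{theorem}

It will result from the two lemmas below.

\subsection{A Leibniz rule}
Let $k$ be such that $\delta$ is a representation of $G_k$. For a representation
$\sigma$ of $G_n$, let $r_j(\sigma)$ be its normalized Jacquet module with
respect to $G_{n-j}\times G_j$, taken to be zero if $j>n$. It decomposes as a
direct sum according to cuspidal supports. Let $J(\sigma)$ be the summand of
$r_k(\sigma)$ on which the second factor has cuspidal support $\Delta$. The
functor $J$ is exact. In the expressions $J(\sigma)\times\sigma'$ and
$\sigma'\times J(\sigma)$, induction is performed in the first factor and the
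action of $G_k$ is carried along.

\begin{lemma}\label{lem:leibniz}
Let $\sigma_1,\sigma_2$ be representations whose irreducible subquotients are
among $\pi,\tau,\delta$. There is an exact sequence, natural in $\sigma_1$ and
$\sigma_2$,
\begin{equation}\label{eq:leibniz}
 0\longrightarrow J(\sigma_1)\times\sigma_2
 \overset{i}{\longrightarrow}J(\sigma_1\times\sigma_2)
 \overset{p}{\longrightarrow}\sigma_1\times J(\sigma_2)\longrightarrow0.
\end{equation}
Moreover, $J(\pi)\simeq\tau\otimes\delta$.
\end{lemma}

\begin{proof}
By the geometric lemma \cite[2.12 and 5.2]{BZ77}, the Jacquet module
$r_j(\sigma_1\times\sigma_2)$ of any product has a natural filtration whose
graded pieces are induced from $r_{j_1}(\sigma_1)\otimes r_{j_2}(\sigma_2)$ with
$j_1+j_2=j$. The piece with $j_2=0$ is a subrepresentation, and the piece with
$j_1=0$ is a quotient.

The nonzero $r_j(Z([c,d]))$ are the $Z([c,c'-1])\otimes Z([c',d])$ with
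$c\le c'\le d+1$, where empty segments are allowed
\cite[Proposition 3.4]{Zel80}. Let $\alpha\otimes\beta$ be an irreducible
subquotient of some $r_j(Z(\m'))$, where $\m'$ is $\m$, $\n$ or $\Delta$. By
\eqref{eq:zel} and the geometric lemma, the cuspidal support of $\beta$ is a sum
of tails $[c',d]$, one for each segment $[c,d]$ of $\m'$. Suppose that this
support contains $a$ and is contained in $\Delta$ as a multiset. Then one of the
tails is $[a,d]$ with $c\le a\le d\le b$, and minimality forces $[c,d]=\Delta$.
So $\m'\ne\n$, and the support of $\beta$ is all of $\Delta$.

This shows first that $J(\tau)=0$. Next, a graded piece of
$r_k(\sigma_1\times\sigma_2)$ can contribute to $J$ only if $r_{j_1}(\sigma_1)$
and $r_{j_2}(\sigma_2)$ have irreducible subquotients $\alpha_1\otimes\beta_1$ and
$\alpha_2\otimes\beta_2$ such that the supports of $\beta_1$ and $\beta_2$ add up
to $\Delta$. One of these supports contains $a$, and so equals $\Delta$. Hence
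$j_2=0$ or $j_1=0$, which proves \eqref{eq:leibniz}.

Finally, $J(\pi)$ embeds in $J(\tau\times\delta)$, which is the irreducible
representation $\tau\otimes\delta$ by \eqref{eq:leibniz}. It is nonzero by
\eqref{eq:factor} and Frobenius reciprocity.
\end{proof}

\subsection{First-order deformations}
Let $\C[\eps]$, with $\eps^2=0$, be the ring of dual numbers. The formula
$\nu^\eps(g)=1+\eps\log\nu(g)$ defines a smooth character with values in
$\C[\eps]^\times$. Let $n$ be such that $\pi$ is a representation of $G_n$, and
let $\tpi$ be the space $\pi\otimes_\C\C[\eps]$ on which $g\in G_n$ acts by
$\pi(g)\otimes\nu^\eps(g)$. It has length two: both the image and the cokernel
of its endomorphism $\eps$ are isomorphic to $\pi$.

\begin{lemma}\label{lem:deform}
If $\pi$ is $\sq$-irreducible, then there is a $\C[\eps]$-linear isomorphism of
representations $N:\tpi\times\pi\to\pi\times\tpi$ whose reduction modulo $\eps$
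is the identity of $\pi\times\pi$.
\end{lemma}

\begin{proof}
Restricting functions to the standard maximal compact subgroup of $G_{2n}$, we
realize $\pi\nu^s\times\pi$ and $\pi\times\pi\nu^s$, for $s\in\C$, on the space
$V$ of $\pi\times\pi$. Denote the two actions by $I_1(s,g)$ and $I_2(s,g)$. They
are holomorphic in $s$. Their first-order Taylor expansions at $s=0$, with
$\eps$ in place of $s$, are the actions of $\tpi\times\pi$ and $\pi\times\tpi$ on
$V\otimes\C[\eps]$.

The standard intertwining operator is a nonzero meromorphic family $M(s)$ of
operators on $V$ such that
\[
 M(s)I_1(s,g)=I_2(s,g)M(s).
\]
After multiplication by a power of $s$, it is holomorphic and nonzero at $s=0$
(\cite[Th\'eor\`eme IV.1.1]{Wal03}; see also \cite[\S2.2]{LM18}). Then $M(0)$ is
a nonzero endomorphism of the irreducible representation $\pi\times\pi$. By
Schur's lemma we may rescale so that $M(0)=1$. Expanding the displayed identity
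to first order, we see that $N=1+\eps M'(0)$ has the required properties.
\end{proof}

\subsection{Commutation and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Put $U=J(\tpi)\times\pi$ and $W=\pi\times J(\tpi)$. Lemmas~\ref{lem:leibniz}
and~\ref{lem:deform} provide a commutative diagram
\[
\begin{CD}
 U @>{i}>> J(\tpi\times\pi) @>{J(N)}>> J(\pi\times\tpi) @>{p}>> W\\
 @VVV @VVV @VVV @VVV\\
 J(\pi)\times\pi @>{i}>> J(\pi\times\pi) @= J(\pi\times\pi) @>{p}>> \pi\times J(\pi)
\end{CD}
\]
whose vertical arrows are induced by $\tpi\to\pi$. As all the functors involved
are exact, these arrows are the reductions modulo $\eps$, and
\begin{equation}\label{eq:ends}
 U/\eps U\simeq(\tau\times\pi)\otimes\delta,\qquad
 \eps W\simeq\pi\times J(\pi)\simeq(\pi\times\tau)\otimes\delta.
\end{equation}
Let $\phi:U\to W$ be the composite of the top row. It is $\C[\eps]$-linear,
because $i$ and $p$ are natural. We claim that
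\[
 \phi(U)=\eps W.
\]

The composite of the bottom row is zero by \eqref{eq:leibniz}, so
$\phi(U)\subset\eps W$.

For the opposite inclusion, fix a central element $t$ of $G_k$ with
$\nu(t)\ne1$, and let $\lambda\in\C^\times$ be the scalar by which it acts on
$\delta$. The cokernel of $i$ in the top row is
$\tpi\times J(\pi)\simeq(\tpi\times\tau)\otimes\delta$, on which $t$ acts by
$\lambda$. Since $p\circ J(N)$ is surjective, $W/\phi(U)$ is a quotient of this
cokernel, so $t$ acts on $W/\phi(U)$ by $\lambda$ as well. On the other hand,
$J(\tpi)$ is the twist of $J(\pi)$ by the restriction of $\nu^\eps$ to
$G_{n-k}\times G_k$. Thus $t$ acts on $W$ by $\lambda(1+\eps\log\nu(t))$.
Comparing the two, we see that $\eps$ annihilates $W/\phi(U)$. This proves the
claim.

It follows that $\phi(\eps U)=0$ and that $\phi$ induces a surjection
$U/\eps U\to\eps W$. By \eqref{eq:ends} and Schur's lemma for $\delta$, we obtain
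a surjection $\tau\times\pi\to\pi\times\tau$. The two sides have the same length,
so they are isomorphic, and $\pi\times\tau$ is irreducible by \ref{R:irr}.
\end{proof}

\begin{corollary}\label{cor:converse}
If $\m$ is multiplicity free and $Z(\m)$ is $\sq$-irreducible, then $\Cm\m$ is
rigid.
\end{corollary}

\begin{proof}
We use induction on the number of segments, the case $\m=0$ being trivial.
Choose a minimal segment. By Theorem~\ref{thm:commute}, $\pi\times\tau$ is
irreducible, so $\tau$ is $\sq$-irreducible by \eqref{eq:factor} and
\ref{R:comp}. Hence $A$ is rigid by induction, and acceptable by
Corollary~\ref{cor:forward}. Now \eqref{eq:criterion} gives $C\perp A$, and $C$
is rigid by Lemma~\ref{lem:delete}.
\end{proof}

Corollaries~\ref{cor:forward} and~\ref{cor:converse} together prove
Theorem~\ref{thm:main}.

\section*{AI disclosure}
This note was written by Claude, an AI system developed by Anthropic.

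\end{document}
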